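\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of optimal Hardy--Rellich--Birman inequalities]{A short proof of the optimal discrete Hardy--Rellich--Birman inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of \v Stampach and Waclawek on optimal weights for the $\ell$th power of the discrete Laplacian on the half-line, covering both their general criterion and their explicit weight. The inequality and its non-attainability come from one application of the Cauchy--Schwarz inequality. Criticality and optimality near infinity follow because cut-offs of the parameter sequence at different scales are orthogonal and have bounded energy. The asymptotic expansion assumed in the original criterion is relaxed to a two-sided bound. An integral formula for the explicit weight verifies the hypotheses and also yields the inequality conjectured by Gerhat--Krej\v ci\v r\'ik--\v Stampach.
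\end{abstract}

\maketitle

\section{Introduction}

Hardy's inequality asserts that
\[
\sum_{n=1}^{\infty}|u_{n}-u_{n-1}|^{2}\geq\frac14\sum_{n=1}^{\infty}\frac{|u_{n}|^{2}}{n^{2}}
\]
whenever $u_{0}=0$. Its constant is sharp, but its weight is not. Keller, Pinchover, and Pogorzelski~\cite{KPP} replaced $1/(4n^{2})$ by the larger sequence $2-\sqrt{1-1/n}-\sqrt{1+1/n}$ and proved that the new weight is optimal. On the continuous half-line, inequalities of Hardy type for derivatives of order $\ell=2$ and $\ell\geq3$ go back to Rellich~\cite{Rel} and Birman~\cite{Bir}, respectively. Their optimal discrete versions are the subject of this note.

For a sequence $u:\Z\to\C$, we write
\[
\nabla u_{n}:=u_{n}-u_{n-1},\qquad \dv u_{n}:=u_{n+1}-u_{n},\qquad \Delta:=\dv\nabla .
\]
Let $H^{\ell}$ consist of the sequences that vanish for $n<\ell$, and let $\mathcal{H}_{0}^{\ell}$ consist of its finitely supported elements. Given $\ell\in\N$, we study the inequality $(-\Delta)^{\ell}\geq\rho$, that is,
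\begin{equation}\label{eq:hrb}
\sum_{n=\ell}^{\infty}|\nabla^{\ell}u_{n}|^{2}\geq\sum_{n=\ell}^{\infty}\rho_{n}|u_{n}|^{2}.
\end{equation}
After a shift of the index by $\lfloor\ell/2\rfloor$, the left-hand side is the sum denoted by $\sum_{n\geq\lceil\ell/2\rceil}|(-\Delta)^{\ell/2}u_{n}|^{2}$ in~\cite{SW}. Throughout, $(x)_{k}:=x(x+1)\cdots(x+k-1)$.

\subsection{State of the art}

Inequality~\eqref{eq:hrb} with the classical weight $(1/2)_{\ell}^{2}\,n^{-2\ell}$ is due to Gerhat, Krej\v ci\v r\'ik, and \v Stampach~\cite{GKS} for $\ell=2$, and to Huang and Ye~\cite{HY} in general. It was conjectured in~\cite{GKS} that the larger weight $(-\Delta)^{\ell}n^{\ell-1/2}/n^{\ell-1/2}$ is admissible for every $\ell$. \v Stampach and Waclawek~\cite{SW} settled the conjecture and found the first optimal weights for $\ell\geq2$. They gave conditions on a parameter sequence $\g$ under which $(-\Delta)^{\ell}\g/\g$ is optimal, and they exhibited a sequence that meets them.

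Their proof iterates a weighted first-order identity and so produces $\ell$ remainder terms. Each remainder is then estimated on logarithmic cut-offs, by means of an asymptotic expansion of $\g$ with $2\ell+1$ terms. For non-attainability, the identity is extended beyond finitely supported sequences by a density argument. The same authors have since treated $\ell^{p}$-norms~\cite{SWp} and fractional powers~\cite{SWfrac}, and have found other optimal weights of a simple closed form. These works also rest on the iterated remainder terms.

The proof below needs no remainder terms, asymptotic expansions, or density argument, and it uses no criticality theory. Its only estimate of a test sequence is a crude bound for an ordinary cut-off $\chi(n/N)$.

\subsection{Organization of the paper}

Theorems~\ref{thm:1}--\ref{thm:4} are stated in Subsection~\ref{subsec:main} and proved, in that order, in Section~\ref{sec:proofs}. Subsection~\ref{subsec:conn} identifies the sources of the ideas. Section~\ref{sec:more} contains two complements on which the proofs do not depend.

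\subsection{Main results}\label{subsec:main}

We fix $\ell\in\N$ and use the notion of optimality from~\cite{SW}.

\begin{defn}
A nonnegative sequence $\{\rho_{n}\}_{n\geq\ell}$ is a \emph{discrete Hardy--Rellich--Birman weight}, or briefly a \emph{weight}, if~\eqref{eq:hrb} holds for all $u\in\mathcal{H}_{0}^{\ell}$. A weight $\rho$ is
\begin{enumerate}[i)]
\item \emph{critical} if the only weight $\tilde\rho\geq\rho$ is $\rho$ itself;
\item \emph{non-attainable} if $u=0$ is the only element of $H^{\ell}$ for which the two sides of~\eqref{eq:hrb} are finite and equal;
\item \emph{optimal near infinity} if, for all $M\geq\ell$ and $\varepsilon>0$, some $u\in\mathcal{H}_{0}^{M}$ satisfies
\[
\sum_{n=\ell}^{\infty}|\nabla^{\ell}u_{n}|^{2}<(1+\varepsilon)\sum_{n=\ell}^{\infty}\rho_{n}|u_{n}|^{2}.
\]
\end{enumerate}
A weight with all three properties is \emph{optimal}.
\end{defn}

The basic assumption on the parameter sequence is that $\nabla^{\ell}\g$ is monotone of order $\ell$.

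\begin{thm}\label{thm:1}
Suppose that
\begin{equation}\label{eq:M}\tag{\textbf{M}}
0\neq\g\in H^{\ell}\quad\text{and}\quad(-\dv)^{j}\nabla^{\ell}\g_{n}\geq0\ \text{ for all } n\geq\ell \text{ and } 0\leq j\leq\ell .
\end{equation}
Then $\g_{n}>0$ for $n\geq\ell$, and $\rho(\g):=(-\Delta)^{\ell}\g/\g$ is a weight for which~\eqref{eq:hrb} holds on the whole of $H^{\ell}$. If $\sum_{n\geq\ell}\rho_{n}(\g)\g_{n}^{2}=\infty$, then $\rho(\g)$ is non-attainable.
\end{thm}

For optimality, it suffices to know the order of growth of $\g$.

\begin{thm}\label{thm:2}
Suppose~\eqref{eq:M} and that, for some $s\in(0,1)$ and $c_{1},c_{2}>0$,
\begin{equation}\label{eq:G}\tag{\textbf{G}}
c_{1}n^{\ell-s}\leq\g_{n}\leq c_{2}n^{\ell-s}\quad\text{for all } n\geq\ell .
\end{equation}
Then $\rho(\g)$ is
\begin{enumerate}[{\upshape i)}]
\item critical if $s\geq1/2$;
\item optimal near infinity if $s=1/2$;
\item non-attainable if $s\leq1/2$.
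\end{enumerate}
In particular, $\rho(\g)$ is optimal if $s=1/2$.
\end{thm}

Theorem~\ref{thm:2} contains the general criterion~\cite[Thm.~3]{SW}; see Remark~\ref{rem:compare}. The next two theorems are~\cite[Thms.~4 and~5]{SW}, supplemented by an integral formula. They concern the sequence $\g^{(\ell)}\in H^{\ell}$ given by
\[
\g^{(\ell)}_{n}:=\sqrt{n}\,(n-1)(n-2)\cdots(n-\ell+1),\qquad n\geq0 .
\]

\begin{thm}\label{thm:3}
The sequence $\rho^{(\ell)}:=(-\Delta)^{\ell}\g^{(\ell)}/\g^{(\ell)}$ is a strictly positive optimal weight. For $n\geq\ell$,
\begin{equation}\label{eq:rho_int}
\rho_{n}^{(\ell)}=\frac{(2\ell)!}{\pi\,\g_{n}^{(\ell)}}\int_{0}^{\infty}\frac{(t)_{\ell}}{(n-\ell+t)_{2\ell+1}}\,\frac{\dd t}{\sqrt t}.
\end{equation}
\end{thm}

For the last statement, let $s(\ell,i)$ be the coefficient of $x^{i}$ in $x(x-1)\cdots(x-\ell+1)$, which is zero unless $1\leq i\leq\ell$. Put $X_{m}^{(\ell)}:=\sum_{j=-\ell}^{\ell}(-1)^{j}\binom{2\ell}{\ell+j}j^{m}$.

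\begin{thm}\label{thm:4}
The weight $\rho^{(\ell)}$ has the following properties.
\begin{enumerate}[{\upshape i)}]
\item For all $n\geq\ell$,
\[
\rho_{n}^{(\ell)}=\frac{n^{\ell-1}}{(n-1)\cdots(n-\ell+1)}\sum_{k=2\ell}^{\infty}\frac{r_{k}^{(\ell)}}{n^{k}},
\]
where
\[
r_{k}^{(\ell)}=\sum_{m=2\ell}^{k}\binom{\ell+m-k-1/2}{m}s(\ell,\ell+m-k)X_{m}^{(\ell)}.
\]
The first two coefficients are $(1/2)_{\ell}^{2}$ and $\binom{\ell}{2}(1/2)_{\ell-1}(1/2)_{\ell+1}$.
\item For $k\geq2\ell$, we have $r_{k}^{(\ell)}>0$, except that $r_{k}^{(1)}=0$ for odd $k$.
\item For all $n\geq\ell\geq2$,
\[
\rho_{n}^{(\ell)}>\frac{(-\Delta)^{\ell}n^{\ell-1/2}}{n^{\ell-1/2}}>\frac{(1/2)_{\ell}^{2}}{n^{2\ell}}.
\]
\end{enumerate}
\end{thm}

Together with Theorem~\ref{thm:3}, claim~(iii) gives the inequality conjectured in~\cite{GKS}.

\begin{rem}\label{rem:compare}
The standing hypotheses of~\cite[Thm.~3]{SW} on $\g\in H^{\ell}$ are
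\begin{align}
\dv^{k}\g_{n}&>0 &&\text{for } n\geq\ell-k,\ 0\leq k<\ell,\tag{A1}\label{eq:A1}\\
(-\Delta)^{\ell-k}\dv^{k}\g_{n}&\geq0 &&\text{for } n\geq\ell+1-k,\ 1\leq k<\ell,\tag{A2}\label{eq:A2}\\
(-\Delta)^{\ell}\g_{n}&\geq0 &&\text{for } n\geq\ell.\tag{A2$'$}\label{eq:A2p}
\end{align}
They imply~\eqref{eq:M}. Indeed, with $h:=\nabla^{\ell}\g$ we have $(-\Delta)^{\ell-k}\dv^{k}\g_{n}=(-\dv)^{\ell-k}h_{n+k}$. Thus~\eqref{eq:A2p} is the case $j=\ell$ of~\eqref{eq:M}, and~\eqref{eq:A2} covers $1\leq j<\ell$ for $n>\ell$. The index $n=\ell$ follows by descending in $j$, since
\[
(-\dv)^{j}h_{\ell}=(-\dv)^{j}h_{\ell+1}+(-\dv)^{j+1}h_{\ell}.
\]
Finally, $h$ is nonincreasing for $n\geq\ell$ and its partial sums $\nabla^{\ell-1}\g_{n}$ are positive by~\eqref{eq:A1}, so $h\geq0$.

In addition, \cite{SW} assumes that
\begin{equation}\label{eq:expansion}
\g_{n}=\sum_{j=0}^{2\ell}\alpha_{j}n^{\ell-j-s}+\bigO(n^{-\ell-1-s}),\qquad\alpha_{0}\neq0,
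\end{equation}
which implies~\eqref{eq:G}. The further strict inequalities required there for non-attainability are not needed here.
\end{rem}

\subsection{Matrix formulation and connections to other works}\label{subsec:conn}

For $\ell\geq2$, the off-diagonal entries of $(-\Delta)^{\ell}$ take both signs, which obstructs the usual ground state transform. However, the inverse $K$ of $\nabla^{\ell}$ on $H^{\ell}$ has nonnegative entries, and~\eqref{eq:hrb} says that $\sqrt{\rho}\,K$ is a contraction. Our proof of Theorem~\ref{thm:1} is Schur's test~\cite{Sch} for this matrix, with the test sequence $\nabla^{\ell}\g$. That test is a standard route to sharp inequalities of Hardy type; see Sinnamon~\cite{Sin}, and Moroz and Van Schaftingen~\cite{MVS} for a version with remainders.

Proving criticality by a sequence whose energy tends to zero is also standard; see~\cite{KPP,SW}. We obtain such a sequence by averaging over scales, as in the classical recurrence criterion of Nash-Williams~\cite{NW}, after a localization of IMS type. The point is that the averaging uses only the bandedness of the operator, and not the signs of its entries. For second-order operators, it is known that null-criticality implies optimality near infinity~\cite{KP,Fis}, and part~(ii) of Theorem~\ref{thm:2} is proved in the same spirit.

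The sequence $\g^{(\ell)}$ was discovered in~\cite{SW}. Hypotheses close in form to~\eqref{eq:M}, as well as a link to complete monotonicity, appear in~\cite{SWp}. Formula~\eqref{eq:rho_int} comes from the classical Stieltjes representation of $x^{-1/2}$. None of the cited results is used in the proofs.

\section{Proofs}\label{sec:proofs}

In the first two subsections, we abbreviate
\[
h:=\nabla^{\ell}\g,\qquad f:=(-\Delta)^{\ell}\g=(-\dv)^{\ell}h,\qquad\rho:=\rho(\g)=f/\g .
\]
Sums without limits run over indices $\geq\ell$, and positivity and monotonicity refer to these indices.

\subsection{Proof of Theorem~\ref{thm:1}}

On $H^{\ell}$, the inverse of $\nabla$ is the summation $Jv_{n}:=\sum_{m\leq n}v_{m}$. Hence the inverse of $\nabla^{\ell}$ is the lower triangular matrix $K:=J^{\ell}$, with entries
\[
K_{n,m}=\binom{n-m+\ell-1}{\ell-1}>0,\qquad\ell\leq m\leq n .
\]
By~\eqref{eq:M}, $h$ is nonnegative, nonincreasing, and nonzero. Therefore $h_{\ell}>0$, $\g=Kh>0$, and $\rho\geq0$.

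The transpose of $J$ acts by $J^{T}w_{m}=\sum_{n\geq m}w_{n}$. If $w$ is nonnegative and nonincreasing, then $J^{T}(-\dv w)=w-\lim w\leq w$. Applying this to $w=(-\dv)^{j}h$ for $j=\ell-1,\dots,0$ in turn, we obtain
\begin{equation}\label{eq:dual}
\sum_{n\geq m}K_{n,m}f_{n}\leq h_{m}\quad\text{for all } m\geq\ell,\qquad\text{with equality if }\lim h=0 .
\end{equation}

Let $u\in H^{\ell}$ and $v:=\nabla^{\ell}u$, so that $u=Kv$. If $f_{n}>0$, then $h_{\ell},\dots,h_{n}>0$ by~\eqref{eq:dual}. Since $\g=Kh$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\rho_{n}|u_{n}|^{2}=\frac{f_{n}}{\g_{n}}\Bigl|\sum_{m=\ell}^{n}K_{n,m}v_{m}\Bigr|^{2}\leq f_{n}\sum_{m=\ell}^{n}K_{n,m}\frac{|v_{m}|^{2}}{h_{m}}.
\end{equation}
We sum over all such $n$ and use~\eqref{eq:dual}:
\[
\sum_{n}\rho_{n}|u_{n}|^{2}\leq\sum_{m:\,h_{m}>0}\frac{|v_{m}|^{2}}{h_{m}}\sum_{n\geq m}K_{n,m}f_{n}\leq\sum_{m}|v_{m}|^{2}.
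\]
This is~\eqref{eq:hrb}.

Now let $\sum_{n}\rho_{n}\g_{n}^{2}=\infty$, and suppose that both sides of~\eqref{eq:hrb} are finite and equal. Then~\eqref{eq:CS} is an equality whenever $f_{n}>0$, which means that $v_{m}/h_{m}$ is constant for $\ell\leq m\leq n$. The divergence of the series provides infinitely many such $n$. Hence $v=ch$ and $u=c\g$ for some $c\in\C$, and $\sum_{n}\rho_{n}|u_{n}|^{2}<\infty$ forces $c=0$. \qed

\subsection{Proof of Theorem~\ref{thm:2}}

\emph{Step 1: Growth.} As $h$ is nonincreasing,
\[
\g_{n}\geq h_{n}\sum_{m=\ell}^{n}K_{n,m}=\binom{n}{\ell}h_{n},
\]
so $h_{n}=\bigO(n^{-s})$ by~\eqref{eq:G}. Since $s<1$, each application of $J$ raises the exponent by one. Thus
\begin{equation}\label{eq:growth}
\nabla^{k}\g_{n}=J^{\ell-k}h_{n}=\bigO(n^{\ell-k-s}),\qquad0\leq k\leq\ell .
\end{equation}
Moreover, \eqref{eq:dual} is an equality, and therefore
\[
\sum_{n}\rho_{n}\g_{n}^{2}=\sum_{n}f_{n}(Kh)_{n}=\sum_{m}h_{m}^{2}.
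\]
If this sum is finite, then $nh_{n}^{2}\to0$ by monotonicity. In that case $\g_{n}=J^{\ell}h_{n}=o(n^{\ell-1/2})$, and~\eqref{eq:G} gives $s>1/2$. Consequently,
\begin{equation}\label{eq:mass}
\sum_{n}\rho_{n}\g_{n}^{2}=\infty\quad\text{if } s\leq1/2 .
\end{equation}
Claim~(iii) now follows from Theorem~\ref{thm:1}. From here on, $s\geq1/2$.

\smallskip
\emph{Step 2: Cut-offs.} For real sequences $u\in\mathcal{H}_{0}^{\ell}$ and $w\in H^{\ell}$, put
\[
Q(u,w):=\sum_{n}\bigl(\nabla^{\ell}u_{n}\nabla^{\ell}w_{n}-\rho_{n}u_{n}w_{n}\bigr),\qquad Q(u):=Q(u,u).
\]
Summation by parts gives
\begin{equation}\label{eq:solution}
Q(u,\g)=\sum_{n}u_{n}(f_{n}-\rho_{n}\g_{n})=0 .
\end{equation}
Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $j\in\N$, set
\[
N_{j}:=3^{j}\ell,\qquad u^{(j)}_{n}:=\chi(n/N_{j})\,\g_{n}.
\]
We claim that, with a constant $C$ independent of $j$,
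\begin{equation}\label{eq:key}
Q(u^{(i)},u^{(j)})=0\ \text{ for } i<j,\qquad\text{and}\qquad Q(u^{(j)})\leq C .
\end{equation}

The sequences $u^{(i)}$ and $\nabla^{\ell}u^{(i)}$ vanish for $n\geq3N_{i}$, whereas $u^{(j)}_{n}=\g_{n}$ for $n\leq3N_{i}$. Hence $Q(u^{(i)},u^{(j)})=Q(u^{(i)},\g)=0$.

For the bound, write $N:=N_{j}$ and $\xi_{n}:=\chi(n/N)$. Subtracting $Q(\xi^{2}\g,\g)=0$ from $Q(\xi\g)$ eliminates $\rho$:
\begin{equation}\label{eq:local}
Q(u^{(j)})=\sum_{n}\Bigl[\bigl(\nabla^{\ell}(\xi\g)_{n}\bigr)^{2}-\nabla^{\ell}(\xi^{2}\g)_{n}\nabla^{\ell}\g_{n}\Bigr].
\end{equation}
The summand vanishes unless $N<n<3N$. Each of the sequences $\psi=1,\xi,\xi^{2}$ satisfies $\sup|\nabla^{r}\psi|=\bigO(N^{-r})$ for $0\leq r\leq\ell$, by the mean value theorem. So, for $N<n<3N$, the Leibniz rule and~\eqref{eq:growth} give
\[
\nabla^{\ell}(\psi\g)_{n}=\sum_{k=0}^{\ell}\binom{\ell}{k}\nabla^{k}\g_{n}\,\nabla^{\ell-k}\psi_{n-k}=\bigO(N^{-s}).
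\]
Thus~\eqref{eq:local} has fewer than $2N$ nonzero terms, each of size $\bigO(N^{-2s})$. As $s\geq1/2$, this proves~\eqref{eq:key}.

\smallskip
\emph{Step 3: Criticality.} Let $\tilde\rho\geq\rho$ be a weight. The averages $w^{(k)}:=(u^{(1)}+\dots+u^{(k)})/k$ belong to $\mathcal{H}_{0}^{\ell}$ and converge to $\g$ pointwise. Inequality~\eqref{eq:hrb} for $\tilde\rho$, together with~\eqref{eq:key}, shows that for each $n\geq\ell$,
\[
0\leq(\tilde\rho_{n}-\rho_{n})\bigl(w^{(k)}_{n}\bigr)^{2}\leq Q(w^{(k)})=\frac{1}{k^{2}}\sum_{j=1}^{k}Q(u^{(j)})\leq\frac{C}{k}.
\]
Letting $k\to\infty$, we get $\tilde\rho_{n}=\rho_{n}$, which is claim~(i).

\smallskip
\emph{Step 4: Optimality near infinity.} Let $s=1/2$, $M\geq\ell$, and $\varepsilon>0$. Fix $i$ with $N_{i}\geq M$. For $j>i$, the difference $w:=u^{(j)}-u^{(i)}$ lies in $\mathcal{H}_{0}^{M}$ and equals $\g$ on $[2N_{i},N_{j}]$. By~\eqref{eq:key} and~\eqref{eq:mass}, for $j$ large enough,
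\[
Q(w)\leq2C<\varepsilon\sum_{n=2N_{i}}^{N_{j}}\rho_{n}\g_{n}^{2}\leq\varepsilon\sum_{n}\rho_{n}w_{n}^{2}.
\]
This is claim~(ii). \qed

\subsection{Proof of Theorem~\ref{thm:3}}

Let $P$ be a polynomial of degree $\ell$ with $P(0)=0$. Put $G_{n}:=P(n)/\sqrt n$ for $n\geq1$ and $G_{0}:=0$. Then
\[
G_{n}=\frac1\pi\int_{0}^{\infty}\frac{P(n)}{n+t}\,\frac{\dd t}{\sqrt t},\qquad n\geq0 .
\]
We take differences in $n$ under the integral. For fixed $t>0$, the quotient $(P(n)-P(-t))/(n+t)$ is a polynomial in $n$ of degree less than $\ell$, so $\nabla^{\ell}$ annihilates it. Furthermore, $\nabla^{\ell}w_{n}=(-1)^{\ell}(-\dv)^{\ell}w_{n-\ell}$ for any sequence $w$, and
\begin{equation}\label{eq:recip}
(-\dv)^{k}\frac{1}{x}=\frac{k!}{(x)_{k+1}},\qquad x>0,
\end{equation}
because $1/(x)_{k}-1/(x+1)_{k}=k/(x)_{k+1}$. Therefore, for $n\geq\ell$ and $j\geq0$,
\begin{equation}\label{eq:int}
(-\dv)^{j}\nabla^{\ell}G_{n}=\frac{(\ell+j)!}{\pi}\int_{0}^{\infty}\frac{(-1)^{\ell}P(-t)}{(n-\ell+t)_{\ell+j+1}}\,\frac{\dd t}{\sqrt t}.
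\end{equation}

For $P(x)=x(x-1)\cdots(x-\ell+1)$, we have $G=\g^{(\ell)}$ and $(-1)^{\ell}P(-t)=(t)_{\ell}>0$. Hence $\g^{(\ell)}$ satisfies~\eqref{eq:M} with strict inequalities, and the case $j=\ell$ gives~\eqref{eq:rho_int}. Since~\eqref{eq:G} holds with $s=1/2$, Theorems~\ref{thm:1} and~\ref{thm:2} show that $\rho^{(\ell)}$ is an optimal weight. \qed

\subsection{Proof of Theorem~\ref{thm:4}}

For $y>\ell$, geometric series give
\begin{equation}\label{eq:kernel}
\frac{(2\ell)!}{(y-\ell)_{2\ell+1}}=\frac{(2\ell)!}{y^{2\ell+1}}\prod_{j=1}^{\ell}\Bigl(1-\frac{j^{2}}{y^{2}}\Bigr)^{-1}=\sum_{m=2\ell}^{\infty}\frac{a_{m}}{y^{m+1}},
\end{equation}
where $a_{2\ell}=(2\ell)!$, $a_{m}>0$ for even $m$, and $a_{m}=0$ for odd $m$. By~\eqref{eq:recip}, the left-hand side also equals $\sum_{j=-\ell}^{\ell}(-1)^{\ell+j}\binom{2\ell}{\ell+j}(y-j)^{-1}$, so $a_{m}=(-1)^{\ell}X_{m}^{(\ell)}$. We will also use Euler's beta integral, for integers $0\leq i\leq m$:
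\begin{equation}\label{eq:beta}
\frac{n^{m-i+1/2}}{\pi}\int_{0}^{\infty}\frac{t^{i-1/2}\,\dd t}{(n+t)^{m+1}}=\frac{(1/2)_{i}(1/2)_{m-i}}{m!}=(-1)^{m-i}\binom{i-1/2}{m}.
\end{equation}

i) The coefficients of $(t)_{\ell}=\sum_{i=1}^{\ell}(-1)^{\ell-i}s(\ell,i)t^{i}$ are positive. Insert this sum, and~\eqref{eq:kernel} with $y=n+t$, into~\eqref{eq:rho_int}. All terms are nonnegative, so we may integrate termwise and obtain
\[
\rho_{n}^{(\ell)}=\frac{n^{\ell-1/2}}{\g_{n}^{(\ell)}}\sum_{i=1}^{\ell}\ \sum_{\substack{m\geq2\ell\\ m\text{ even}}}\binom{i-1/2}{m}\frac{s(\ell,i)X_{m}^{(\ell)}}{n^{\ell+m-i}},
\]
with every summand positive. Collecting the terms with $\ell+m-i=k$ gives the expansion. For $k=2\ell$ and $k=2\ell+1$, only $m=2\ell$ contributes, and~\eqref{eq:beta} gives the stated values.

ii) If $k$ is even, the pair $(i,m)=(\ell,k)$ contributes to $r_{k}^{(\ell)}$. If $k$ is odd and $\ell\geq2$, the pair $(\ell-1,k-1)$ does. If $k$ is odd and $\ell=1$, no pair does.

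iii) Let $n\geq\ell\geq2$. We use $(t)_{\ell}>t^{\ell}$, then~\eqref{eq:int} with $P(x)=x^{\ell}$, and finally retain only the first term of~\eqref{eq:kernel} and apply~\eqref{eq:beta}:
\[
(-\Delta)^{\ell}\g_{n}^{(\ell)}>\frac{(2\ell)!}{\pi}\int_{0}^{\infty}\frac{t^{\ell-1/2}\,\dd t}{(n-\ell+t)_{2\ell+1}}=(-\Delta)^{\ell}n^{\ell-1/2}>\frac{(1/2)_{\ell}^{2}}{n^{\ell+1/2}}.
\]
The claim follows since $0<\g_{n}^{(\ell)}<n^{\ell-1/2}$. \qed

\section{More general parameter sequences}\label{sec:more}

\subsection{A family of weights with a functional parameter}

Let $q\in(0,1)$, and let $\varphi$ be a measurable function on $(0,\infty)$ lying between two positive constants. Define $\g\in H^{\ell}$ by
\[
\g_{n}:=n(n-1)\cdots(n-\ell+1)\int_{0}^{\infty}\frac{\varphi(t)\,t^{q-1}}{n+t}\,\dd t,\qquad n\geq\ell .
\]
The derivation of~\eqref{eq:int} applies with the measure $\varphi(t)t^{q-1}\dd t$ in place of $\dd t/(\pi\sqrt t)$, so~\eqref{eq:M} holds with strict inequalities. Condition~\eqref{eq:G} holds with $s=1-q$. Hence Theorem~\ref{thm:2} applies, and for $q=1/2$ every such $\varphi$ produces a strictly positive optimal weight.

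Constant $\varphi$ gives the $q$-family of~\cite[Sec.~3.2]{SW}. The choice $q=1/2$ and $\pi\varphi(t)=2+\sin\log t$ gives
\[
\g_{n}=\g_{n}^{(\ell)}\Bigl(2+\frac{\sin\log n}{\cosh\pi}\Bigr),
\]
which has no expansion~\eqref{eq:expansion}. Theorem~\ref{thm:2} therefore applies to strictly more parameter sequences than~\cite[Thm.~3]{SW}.

\subsection{Remainders and sign-changing potentials}

The remainder identity of~\cite[Thm.~1]{SW} played no role above. It does, however, also give~\eqref{eq:hrb} for certain $\rho(\g)$ that change sign and so are not weights. For completeness, we record that computation from~\cite{SW} in telescoped form.

Assume only~\eqref{eq:A1}, and let $u\in\mathcal{H}_{0}^{\ell}$. Put $V^{(\ell)}:=1$, $V^{(k)}:=(-\dv)^{\ell-k}\nabla^{\ell}\g/\nabla^{k}\g$ for $0\leq k<\ell$, and $E_{k}:=\sum_{n\geq\ell}V^{(k)}_{n}|\nabla^{k}u_{n}|^{2}$. Then $E_{\ell}$ and $E_{0}$ are the two sides of~\eqref{eq:hrb} for $\rho=\rho(\g)$. Fix $k<\ell$, and write $a:=\nabla^{k}u$ and $b:=\nabla^{k}\g$, with quotients by $b$ set to zero for $n<\ell$. Since $V^{(k)}b=-\dv(V^{(k+1)}\nabla b)$, summation by parts gives
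\begin{align*}
E_{k+1}-E_{k}&=\sum_{n\geq\ell}V^{(k+1)}_{n}\Bigl(|\nabla a_{n}|^{2}-\nabla b_{n}\,\nabla\bigl(|a|^{2}/b\bigr)_{n}\Bigr)\\
&=\sum_{n>\ell}V^{(k+1)}_{n}\,b_{n}b_{n-1}\bigl|\nabla(a/b)_{n}\bigr|^{2}.
\end{align*}
Summing over $k$ gives the identity of~\cite[Thm.~1]{SW}. Under~\eqref{eq:A2}, all terms of the last sum are nonnegative, so~\eqref{eq:hrb} holds on $\mathcal{H}_{0}^{\ell}$ even without~\eqref{eq:A2p}, as stated in~\cite[Thm.~2]{SW}.

\end{document}
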